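\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{A Short Proof of the Characterization of\\
Consistent Costs in Resource Graph Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harks, Klimm, and Matuschke determined which cost functions guarantee a pure Nash
equilibrium in resource graph games, where the cost of a resource may depend on the
loads of other resources. We give short, self-contained proofs of their two
characterizations.
\begin{enumerate}
\item With unweighted players, distinct resources must interact linearly and
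symmetrically. We obtain this from one identity: any two players impose the same
externality on each other. A matching pennies game proves the identity, and one
cancellation yields the form of the costs.
\item With weighted players, continuous costs must be affine with a symmetric matrix,
or separable and exponential with a common rate. The same game shows that certain
pairs of externalities are collinear, which leads to the equation $f''=\phi f'$.
The characterization for weighted congestion games, on which the original proof
relies, is not needed and follows as a special case.
\end{enumerate}
\end{abstract}

\section{Introduction}

When many agents share an infrastructure, the cost of using one part of it often
depends on how heavily other parts are used. A queue on one road, for instance, delays
the traffic on a road that crosses it. The \emph{resource graph games} of Jiang et
al.~\cite{JCL17} model such effects. Each player~$i$ selects a subset of $m$ resources,
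described by its indicator vector $\vec x_i$. The choices add up to a load vector
$\vec x=\sum_i\vec x_i$, and player~$i$ pays $\vec x_i^\top\vec c(\vec x)$, where
$\vec c=(c_1,\dots,c_m)$ lists the costs of the resources. The resource graph records
which loads enter which costs. Two familiar classes mark the range of the model.

\begin{example}[Congestion games]
If each $c_r$ is a function of $x_r$ alone, we obtain the games of
Rosenthal~\cite{Ros73}. They always have a pure Nash equilibrium.
\end{example}

\begin{example}[Action graph games]
If $\vec c$ is arbitrary and each strategy is a single resource, we obtain the games of
Jiang et al.~\cite{JLB11}. They can represent every finite game, so pure Nash
equilibria need not exist.
\end{example}

Harks, Klimm, and Matuschke~\cite{HKM} found the exact boundary between these two
behaviors. They call a set of cost functions \emph{consistent} if all games built from
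it have a pure Nash equilibrium, and they characterize the consistent sets that are
closed under taking disjoint unions of resource sets. Our aim is to prove their
characterization as directly as possible.

\subsection{Our results}

The theorems below are due to~\cite{HKM}; our contribution lies in the proofs of
necessity. Comparisons and lemma numbers refer to the arXiv version of~\cite{HKM} and
have not been checked against the journal version.

\begin{enumerate}
\item Theorem~\ref{thm:unweighted}, the main result of~\cite{HKM}, says that for
unweighted players the consistent costs are those of the form
$c_r(\vec x)=f_r(x_r)+(\vec A\vec x)_r$ with $\vec A$ symmetric. The original proof of
necessity takes six lemmas. It analyzes three games, extracts four difference equations,
and combines them by two inductions, one of them with three cases. We analyze one game
and obtain one identity, valid for any two sets of resources
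(Lemma~\ref{lem:reciprocity}). Applied to $\{r\}$ and $\{s,t\}$, the identity has two
terms on each side. One pair cancels, and the remaining equation says that the effect of
one resource on another is constant (Lemma~\ref{lem:form}).

\item Theorem~\ref{thm:weighted} is the characterization for weighted players. Its proof
in~\cite{HKM} invokes the theorem of Harks and Klimm~\cite{HK12} on weighted congestion
games. We replace that theorem by a second use of the same game
(Lemma~\ref{lem:collinear}) and a short calculus argument (Lemma~\ref{lem:ode}). These
treat the effect of a resource on itself and on other resources at the same time.
\end{enumerate}
None of our proofs relies on a cited result.

\subsection{Related work}

The closest work is~\cite{HKM}. From it we take the idea of letting two players swap
their costs on four copies of the resource set, with dummy players supplying a background
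load. Its three games are, up to relabeling, the instances
$(S,T)=(\{r\},\{s\})$, $(\{r\},\{r,s\})$, and $(\{r\},\{s,t\})$ of the game in
Lemma~\ref{lem:reciprocity}. What we add is the identity for general $S$ and $T$ and the
cancellation that makes the separate analyses unnecessary. The identity itself is the
four-cycle condition of Monderer and Shapley~\cite{MS96} for two players who decide
whether to use $S$ and $T$, respectively. Gopalakrishnan et al.~\cite{GMW14} show, in the
different setting of cost sharing, that guaranteed existence of equilibria forces a
potential.

Harks and Klimm~\cite{HK12} prove that a set of continuous functions is consistent for
weighted congestion games exactly when its members are all affine or all exponential with
a common rate. Klimm and Sch\"utz~\cite{KS22} extend this to multidimensional demands.
The use of integer combinations of resources in Lemma~\ref{lem:collinear} goes back to the
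monotonicity lemmas of~\cite{HK12}. Solving a functional equation by first integrating and
then differentiating, as in Lemma~\ref{lem:ode}, is classical; see Acz\'el~\cite{Acz66}.

The sufficiency proofs use known potentials and are included for completeness. The
unweighted potential is that of~\cite{HKM}, which extends those of Rosenthal~\cite{Ros73}
and of Leyton-Brown and Tennenholtz~\cite{LT03}. For the weighted ones see Fotakis et
al.~\cite{FKS05}, Panagopoulou and Spirakis~\cite{PS06}, Harks et al.~\cite{HKMo11},
and~\cite{HKM}.

\section{Preliminaries}

A \emph{weighted resource graph game} has players $N=\{1,\dots,n\}$, resources
$R=\{1,\dots,m\}$, and a cost function $\vec c:\R^m_{\ge0}\to\R^m$. We write $\vec 1_S$
for the indicator vector of $S\subseteq R$ and $\vec 1_r$ for $\vec 1_{\{r\}}$.
Player~$i$ has a weight $w_i>0$ and picks a set $S_i$ from a given non-empty family of
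subsets of $R$. We identify this strategy with $\vec x_i=w_i\vec 1_{S_i}$. A profile
$x=(\vec x_1,\dots,\vec x_n)$ has load $\vec x=\sum_{i}\vec x_i$, with coordinates $x_r$,
and the private cost of player~$i$ is
\[
  \pi_i(x)=\vec x_i^\top\vec c(\vec x)=w_i\sum_{r\in S_i}c_r(\vec x).
\]
The game is \emph{unweighted} if all weights are $1$, and then $\vec c$ need only be
defined on $\Z^m_{\ge0}$. A profile is a \emph{pure Nash equilibrium} if no player can
lower their private cost by changing only their own strategy.

The \emph{composition} of two cost functions is
$(\vec c\oplus\vec c')(\vec x,\vec y)=(\vec c(\vec x),\vec c'(\vec y))$. It places two
resource sets side by side without interaction. A set $\C$ of cost functions, on varying
numbers of resources, is \emph{closed under composition} if $\vec c,\vec c'\in\C$ implies
$\vec c\oplus\vec c'\in\C$; here $\vec c=\vec c'$ is allowed. It is \emph{consistent} for
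unweighted (weighted) games if every unweighted (weighted) resource graph game whose cost
function lies in $\C$ has a pure Nash equilibrium.

We use two standard devices. First, players with only one strategy, called
\emph{dummies}, can create any \emph{background load} $\vec z$. For
$\vec z\in\Z^m_{\ge0}$, put $z_r$ dummies of weight $1$ on each resource $r$. For
$\vec z\in\R^m_{\ge0}$, put one dummy of weight $z_r$ on each $r$ with $z_r>0$. Second,
a function $P$ on profiles is a \emph{potential} if for every player~$i$ there is
$\lambda_i>0$ such that $P-\lambda_i\pi_i$ does not depend on the strategy of~$i$. An
improving move lowers $P$, so a profile minimizing $P$ is a pure Nash equilibrium.

\section{Resource graph games with unweighted players}

In this section all cost functions are defined on the non-negative integer lattice. No
sign or monotonicity assumption is made.

\begin{theorem}[Harks, Klimm, and Matuschke]\label{thm:unweighted}
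For a set $\C$ of cost functions closed under composition, the following are equivalent.
\begin{enumerate}
\item $\C$ is consistent for unweighted games.
\item Every $\vec c:\Z^m_{\ge0}\to\R^m$ in $\C$ can be written as
\begin{equation}\label{eq:form}
  c_r(\vec x)=f_r(x_r)+(\vec A\vec x)_r
  \qquad\text{for all $r\in R$ and $\vec x\in\Z^m_{\ge0}$ with $x_r\ge1$,}
\end{equation}
with functions $f_r:\Z_{\ge0}\to\R$ and a symmetric matrix $\vec A\in\R^{m\times m}$.
\end{enumerate}
Hence the set $\C^*$ of all functions satisfying~\eqref{eq:form} is the unique maximal
set that is closed under composition and consistent for unweighted games.
\end{theorem}

The last sentence follows from the equivalence, since block diagonal matrices show that
$\C^*$ is closed under composition.

The condition $x_r\ge1$ is not printed in the statement in~\cite{HKM}, although Lemmas~4--6
there assume it. It loses nothing: nobody pays for an unused resource, so redefining
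$c_r(\vec x)$ for $x_r=0$ makes~\eqref{eq:form} hold everywhere without changing any game.
It also cannot be omitted. Take $m=2$ and $c_2=0$, and let $c_1(\vec x)$ be $x_2^2$ if
$x_1=0$ and $0$ otherwise. All private costs vanish for every composition of copies of
$\vec c$, so these compositions form a consistent set, but $c_1(0,x_2)$ is not affine
in~$x_2$.

\subsection{Proof of Theorem~\ref{thm:unweighted}: 2.\ $\Rightarrow$ 1.}

\begin{lemma}\label{lem:potential}
An unweighted game whose cost function satisfies~\eqref{eq:form} has a pure Nash
equilibrium.
\end{lemma}

\begin{proof}
Let
\[
  P(x)=\sum_{r\in R}\sum_{k=1}^{x_r}f_r(k)+\sum_{i,j\in N:\,i\le j}\vec x_i^\top\vec A\vec x_j .
\]
Deleting player~$i$ lowers the first sum by $\sum_{r\in S_i}f_r(x_r)$ and, as $\vec A$ is
symmetric, the second by $\vec x_i^\top\vec A\vec x$. The total is $\pi_i(x)$, and what
remains does not depend on $\vec x_i$. Thus $P$ is a potential.
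\end{proof}

\subsection{Proof of Theorem~\ref{thm:unweighted}: 1.\ $\Rightarrow$ 2.}

Let $\C$ be closed under composition and consistent for unweighted games, and fix
$\vec c\in\C$. For $\vec z\in\Z^m_{\ge0}$ and non-empty, possibly overlapping sets
$S,T\subseteq R$, define the \emph{externality}
\[
  E_{\vec z}(S,T)=\sum_{r\in S}\bigl[c_r(\vec z+\vec 1_S+\vec 1_T)-c_r(\vec z+\vec 1_S)\bigr].
\]
At background load $\vec z$, this is the extra cost that a player on $S$ incurs when a
player on $T$ arrives. We first show that externalities are reciprocal.

\begin{lemma}\label{lem:reciprocity}
$E_{\vec z}(S,T)=E_{\vec z}(T,S)$ for all $\vec z$, $S$, and $T$.
\end{lemma}

\begin{proof}
Arrange four copies of $R$, each with background load $\vec z$, as the cells of a
$2\times2$ board. The cost function is $\vec c\oplus\vec c\oplus\vec c\oplus\vec c\in\C$.
Player~1 picks a row and player~2 picks a column. In both cells of the chosen row,
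player~1 uses the first set listed below, and in both cells of the chosen column,
player~2 uses the second:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|}
\hline
(S,T) & (T,S)\\ \hline
(T,S) & (S,T)\\ \hline
\end{array}
\]
Each strategy consists of one copy of $S$ and one copy of $T$ in different cells. Without
the opponent it would cost
$K=\vec 1_S^\top\vec c(\vec z+\vec 1_S)+\vec 1_T^\top\vec c(\vec z+\vec 1_T)$.
The players meet in exactly one cell. So they pay $K+E_{\vec z}(S,T)$ and
$K+E_{\vec z}(T,S)$, in this order if that cell is on the diagonal, and in the reverse
order otherwise. A switch by either player therefore exchanges the two costs. If the
costs were different, the player paying more would always gain by switching, and there
would be no pure Nash equilibrium.
\end{proof}

It remains to apply this to sets with one and two elements.

\begin{lemma}\label{lem:form}
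There are numbers $a_{rs}=a_{sr}$, $r\ne s$, such that
$c_r(\vec x)=c_r(x_r\vec 1_r)+\sum_{s\ne r}a_{rs}x_s$ for all $r\in R$ and
$\vec x\in\Z^m_{\ge0}$ with $x_r\ge1$.
\end{lemma}

\begin{proof}
For all $r,s\in R$, including $r=s$, put
\[
  g_{rs}(\vec z)=E_{\vec z}(\{r\},\{s\})=c_r(\vec z+\vec 1_r+\vec 1_s)-c_r(\vec z+\vec 1_r).
\]
Lemma~\ref{lem:reciprocity} gives $g_{rs}=g_{sr}$. For $s\ne t$ and any $r$, the
definitions give
\begin{align*}
  E_{\vec z}(\{r\},\{s,t\})&=g_{rs}(\vec z)+g_{rt}(\vec z+\vec 1_s),\\
  E_{\vec z}(\{s,t\},\{r\})&=g_{sr}(\vec z+\vec 1_t)+g_{tr}(\vec z+\vec 1_s).
\end{align*}
The first line adds $s$ and then $t$ to the load, and the second has one term for each of
$s$ and $t$. The left-hand sides agree by Lemma~\ref{lem:reciprocity}, and so do the last
terms. Hence
\[
  g_{rs}(\vec z+\vec 1_t)=g_{rs}(\vec z)\qquad\text{whenever } t\ne s .
\]
Since $g_{rs}=g_{sr}$, the same holds whenever $t\ne r$. For $r\ne s$ this covers
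every~$t$, so $g_{rs}$ is a constant $a_{rs}=a_{sr}$. In other words, while $r$ is in use,
each unit of load added to $s\ne r$ changes $c_r$ by $a_{rs}$. Starting from $x_r\vec 1_r$
and adding the other units of $\vec x$ gives the claim.
\end{proof}

With $f_r(k)=c_r(k\vec 1_r)$, $a_{rr}=0$, and $\vec A=(a_{rs})$, this is~\eqref{eq:form},
and Theorem~\ref{thm:unweighted} is proved.

\section{Resource graph games with weighted players}

We now allow arbitrary weights and consider continuous cost functions on $\R^m_{\ge0}$.

\begin{theorem}[Harks, Klimm, and Matuschke]\label{thm:weighted}
A set $\C$ of continuous cost functions closed under composition is consistent for
weighted games if and only if at least one of the following holds.
\begin{enumerate}
\item Every $\vec c\in\C$ has the form $\vec c(\vec x)=\vec A\vec x+\vec b$ with a
symmetric matrix $\vec A$ and a vector $\vec b$.
\item There is $\phi\in\R$ such that every $\vec c\in\C$ has the form
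$c_r(\vec x)=a_re^{\phi x_r}+b_r$, $r\in R$, with constants $a_r,b_r$ depending
on~$\vec c$.
\end{enumerate}
\end{theorem}

Taking for $\C$ all compositions of a given set of one-resource functions recovers the
theorem of Harks and Klimm~\cite{HK12} for an unrestricted number of players.

\subsection{Proof of Theorem~\ref{thm:weighted}: 1.\ or 2.\ $\Rightarrow$ Consistency of $\C$}

\begin{lemma}
A weighted game whose cost function has one of the two forms in
Theorem~\ref{thm:weighted} has a pure Nash equilibrium.
\end{lemma}

\begin{proof}
In the first case, deleting player~$i$ lowers
$\vec b^\top\vec x+\sum_{i\le j}\vec x_i^\top\vec A\vec x_j$ by exactly $\pi_i(x)$, so
this function is a potential. The second case with $\phi=0$ is contained in the first. For
$\phi\ne0$, let
\[
  P(x)=\frac1\phi\Bigl[\sum_{r\in R}a_re^{\phi x_r}
       +\sum_{i\in N}(1-e^{-\phi w_i})\sum_{r\in S_i}b_r\Bigr].
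\]
Deleting player~$i$ lowers $P$ by $\lambda_i\pi_i(x)$, where
$\lambda_i=(1-e^{-\phi w_i})/(\phi w_i)>0$. So $P$ is a potential.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}: Consistency of $\C$ $\Rightarrow$ 1.\ or 2.}

Let $\C$ be a set of continuous cost functions that is closed under composition and
consistent for weighted games. For $\vec c\in\C$ and $r\ne s$, put
$f_r(t)=c_r(t\vec 1_r)$ and $a_{rs}=c_r(\vec 1_r+\vec 1_s)-c_r(\vec 1_r)$. Games with equal
weights already determine how distinct resources interact.

\begin{lemma}\label{lem:real}
Every $\vec c\in\C$ satisfies $a_{rs}=a_{sr}$ and
$c_r(\vec x)=f_r(x_r)+\sum_{s\ne r}a_{rs}x_s$ for all $\vec x\in\R^m_{\ge0}$.
\end{lemma}

\begin{proof}
Fix an integer $k\ge1$. Up to scaling the private costs, an unweighted game with cost
function $\vec x\mapsto\vec c(\vec x/k)$ is a game with cost function $\vec c$ and all
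weights $1/k$. These rescaled functions thus form a set that is closed under composition
and consistent for unweighted games. By Lemma~\ref{lem:form}, the claimed formula holds,
with some symmetric coefficients, for all $\vec x\in\frac1k\Z^m_{\ge0}$ with $x_r>0$.
Substituting $\vec x=\vec 1_r+\vec 1_s$ shows that these coefficients are the $a_{rs}$.
As $k$ varies, such points are dense in $\R^m_{\ge0}$, and $c_r$ is continuous.
\end{proof}

Let $\F$ be the set of all functions $f_r$ and $t\mapsto a_{rs}t$ that arise from members
of $\C$. Write $\Delta_\eps f(y)=f(y+\eps)-f(y)$ and
$\Delta_\eps^2f=\Delta_\eps(\Delta_\eps f)$. We return to the board, this time with unequal
weights.

\begin{lemma}\label{lem:collinear}
For all $f,g\in\F$, $\eps>0$, and $y,z\ge\eps$,
\begin{equation}\label{eq:det}
  \Delta_\eps f(y)\,\Delta_\eps^2g(z)=\Delta_\eps^2f(y)\,\Delta_\eps g(z).
\end{equation}
\end{lemma}

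\begin{proof}
Give players 1 and 2 the weights $\eps$ and $2\eps$. A \emph{cell} consists of a function
$\vec c\in\C$, a background load $\vec z$, and non-empty resource sets $S$ for player~1
and $T$ for player~2. Its externalities, per unit of weight, are
\begin{align*}
 p&=\vec 1_S^\top\bigl[\vec c(\vec z+\eps\vec 1_S+2\eps\vec 1_T)-\vec c(\vec z+\eps\vec 1_S)\bigr],\\
 q&=\vec 1_T^\top\bigl[\vec c(\vec z+\eps\vec 1_S+2\eps\vec 1_T)-\vec c(\vec z+2\eps\vec 1_T)\bigr].
\end{align*}
Let $V\subseteq\R^2$ be the set of the vectors $(p,q)$ of all cells. Composing two cells
adds their vectors, so $V$ is closed under addition.

Given $(p,q),(p',q')\in V$, fill the diagonal of a $2\times2$ board with two copies of the
first cell and the other positions with two copies of the second. As before, player~1
picks a row, player~2 picks a column, and each uses their own set in both cells picked.
Every row and every column contains one cell of each kind. So, up to an additive constant
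for each player, the costs are $(\eps p,2\eps q)$ if the players meet on the diagonal and
$(\eps p',2\eps q')$ otherwise. An equilibrium on the diagonal requires $p\le p'$ and
$q\le q'$, and one off the diagonal requires $p\ge p'$ and $q\ge q'$. By consistency,
\begin{equation}\label{eq:sign}
  (p-p')(q-q')\ge0 .
\end{equation}

Suppose that $\vec u,\vec v\in V$ are linearly independent. The pairs $(\alpha,\beta)$ for
which $\alpha\vec u+\beta\vec v$ has one positive and one negative coordinate form a
non-empty open cone, which therefore contains a point of $\Z^2$. For this point and an
integer $L>|\alpha|+|\beta|$, the vectors $(L+\alpha)\vec u+(L+\beta)\vec v$ and
$L\vec u+L\vec v$ lie in $V$ and violate~\eqref{eq:sign}. Hence any two vectors in $V$ are
linearly dependent.

Finally, for $f\in\F$ and $y\ge\eps$, the set $V$ contains
\[
  (p,q)=\bigl(f(y+2\eps)-f(y),\ f(y+2\eps)-f(y+\eps)\bigr).
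\]
For $f=f_r$, take $S=T=\{r\}$ and $\vec z=(y-\eps)\vec 1_r$. For $f(t)=a_{rs}t$, take
$S=\{r\}$, $T=\{s\}$, and $\vec z=\vec 0$, which gives $(2\eps a_{rs},\eps a_{rs})$ by
Lemma~\ref{lem:real}. The linear map $(p,q)\mapsto(p-q,\,2q-p)$ sends the displayed vector
to $(\Delta_\eps f(y),\Delta_\eps^2f(y))$. Any two such images are linearly dependent,
which is~\eqref{eq:det}.
\end{proof}

Equation~\eqref{eq:det} is a discrete way of saying that $f''/f'$ is one constant for all
$f\in\F$. Averaging turns this into a proof for functions that are only continuous.

\begin{lemma}\label{lem:ode}
Either all $f\in\F$ are affine, or there is $\phi\ne0$ such that every $f\in\F$ has the
form $f(t)=\alpha e^{\phi t}+\beta$.
\end{lemma}

\begin{proof}
For $f\in\F$ and $\delta>0$, the average
\[
  M_\delta f(y)=\frac1{\delta^2}\int_0^\delta\!\!\int_0^\delta f(y+\sigma+\tau)\,d\sigma\,d\tau
\]
is twice continuously differentiable on $(0,\infty)$ and tends to $f(y)$ as $\delta\to0$.
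Equation~\eqref{eq:det} is linear in $f$ and in $g$, and it remains valid when $y$ or $z$
is increased. It therefore holds for any two averages $F=M_\delta f$ and $G=M_\eta g$.
Dividing by $\eps^3$ and letting $\eps\to0$ gives
\[
  F'(y)\,G''(z)=F''(y)\,G'(z)\qquad\text{for all } y,z>0 .
\]
If $G'(z)\ne0$ for some average $G$ and some $z>0$, put $\phi=G''(z)/G'(z)$. Otherwise all
averages are constant, and we put $\phi=0$. Either way, every average satisfies
$F''=\phi F'$.

It follows that $M_\delta f=\alpha_\delta h+\beta_\delta$ on $(0,\infty)$, where $h(t)=t$
if $\phi=0$ and $h(t)=e^{\phi t}$ otherwise. Since $h(1)\ne h(2)$, the two coefficients are
fixed linear combinations of $M_\delta f(1)$ and $M_\delta f(2)$, so they converge as
$\delta\to0$. Thus $f=\alpha h+\beta$ on $(0,\infty)$ and, by continuity, at $0$.
\end{proof}

If all members of $\F$ are affine, Lemma~\ref{lem:real} gives statement~1 of
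Theorem~\ref{thm:weighted}. Otherwise they all have the form $\alpha e^{\phi t}+\beta$ with
the same $\phi\ne0$. A function $t\mapsto a_{rs}t$ has this form only if $a_{rs}=0$, so
Lemma~\ref{lem:real} gives statement~2. This completes the proof of
Theorem~\ref{thm:weighted}.

\begin{thebibliography}{99}

\bibitem{Acz66}
J.~Acz\'el.
\newblock \emph{Lectures on Functional Equations and Their Applications}.
\newblock Academic Press, 1966.

\bibitem{FKS05}
D.~Fotakis, S.~Kontogiannis, and P.~Spirakis.
\newblock Selfish unsplittable flows.
\newblock \emph{Theoret. Comput. Sci.}, 348:226--239, 2005.

\bibitem{GMW14}
R.~Gopalakrishnan, J.~R. Marden, and A.~Wierman.
\newblock Potential games are necessary to ensure pure Nash equilibria in cost sharing
games.
\newblock \emph{Math. Oper. Res.}, 39(4), 2014. arXiv:1402.3610.

\bibitem{HK12}
T.~Harks and M.~Klimm.
\newblock On the existence of pure Nash equilibria in weighted congestion games.
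\newblock \emph{Math. Oper. Res.}, 37(3):419--436, 2012.

\bibitem{HKM}
T.~Harks, M.~Klimm, and J.~Matuschke.
\newblock Pure Nash equilibria in resource graph games.
\newblock arXiv:2007.09017, 2020. Journal version: \emph{J. Artificial Intelligence Res.},
72:185--213, 2021.

\bibitem{HKMo11}
T.~Harks, M.~Klimm, and R.~H. M\"ohring.
\newblock Characterizing the existence of potential functions in weighted congestion games.
\newblock \emph{Theory Comput. Syst.}, 49:46--70, 2011.

\bibitem{JCL17}
A.~X. Jiang, H.~Chan, and K.~Leyton-Brown.
\newblock Resource graph games: A compact representation for games with structured
strategy spaces.
\newblock In \emph{Proc. AAAI}, 2017.

\bibitem{JLB11}
A.~X. Jiang, K.~Leyton-Brown, and N.~A.~R. Bhat.
\newblock Action-graph games.
\newblock \emph{Games Econom. Behav.}, 71:141--173, 2011.

\bibitem{KS22}
M.~Klimm and A.~Sch\"utz.
\newblock Equilibria in multiclass and multidimensional atomic congestion games.
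\newblock \emph{Math. Oper. Res.}, 2022. doi:10.1287/moor.2021.1223.

\bibitem{LT03}
K.~Leyton-Brown and M.~Tennenholtz.
\newblock Local-effect games.
\newblock In \emph{Proc. IJCAI}, 2003.

\bibitem{MS96}
D.~Monderer and L.~S. Shapley.
\newblock Potential games.
\newblock \emph{Games Econom. Behav.}, 14:124--143, 1996.

\bibitem{PS06}
P.~N. Panagopoulou and P.~G. Spirakis.
\newblock Algorithms for pure Nash equilibria in weighted congestion games.
\newblock \emph{ACM J. Exp. Algorithmics}, 11, 2006.

\bibitem{Ros73}
R.~W. Rosenthal.
\newblock A class of games possessing pure-strategy Nash equilibria.
\newblock \emph{Internat. J. Game Theory}, 2:65--67, 1973.

\end{thebibliography}

\end{document}
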